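\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zt}{\hat{\mathbb Z}_2}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gA}{\mathbf A}
\newcommand{\gJ}{\mathbf J}
\newcommand{\gS}{\mathbf S}
\newcommand{\gX}{\mathbf X}

\begin{document}

\title{BRAID GROUPS IN THE UNSTABLE HOMOLOGY OF MAPPING CLASS GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\"odigheimer and Tillmann proved that several embeddings of braid groups into mapping class groups are trivial in homology in the stable range. They asked whether the geometric embedding is trivial in all degrees. We show that this fails in every genus and that their range is optimal: a generator of the mod $2$ homology of the braid group survives exactly as long as it lies outside the stable range. Apart from these generators, and for fields of characteristic other than $5$, we extend the vanishing for the geometric embedding from degree $2(g-1)/3$ to degree $g-2$. We also construct embeddings that are non-trivial in stable homology.
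\end{abstract}

\section{Introduction}

Write $\Sigma_{g,b}$ for an oriented surface of genus $g$ with $b$ boundary circles, and $\Gamma_{g,b}$ for its mapping class group relative to the boundary. The double cover of a disc branched at $n$ points is $\Sigma_{g,1}$ if $n=2g+1$ and $\Sigma_{g,2}$ if $n=2g+2$. Lifting braids to this cover gives the geometric embeddings
\begin{equation}
\phi: B_{2g+1}\longrightarrow \Gamma_{g,1}\qquad\text{and}\qquad \phi: B_{2g+2}\longrightarrow\Gamma_{g,2},
\end{equation}
which send the standard generators to the Dehn twists about a chain of curves.

Song and Tillmann [SoT] and Segal and Tillmann [SeT] showed that $\phi$ is trivial in stable homology. B\"odigheimer and Tillmann [BT, Theorem 5.1] proved that six embeddings induce the zero map in the stable range of degrees $0<d\le 2(g-1)/3$, where $g$ is the genus of the target. Four of these respect an action of the little discs operad, and the other two are derived from $\phi$. The four are $\phi$, the operadic embedding $\varphi^+:B_n\to\Gamma_{n,1}$ which permutes $n$ handles, the mirror construction $R\circ\gamma:B_n\to\Gamma_{n-1,2}$, and Szepietowski's embedding $L\circ\varphi:B_n\to\Gamma_{n-1,2}$. The paper [BT] ends with the question whether, for $g\ge3$, the map $\phi$ is zero in reduced $\bF_p$-homology in all degrees and for all primes. It also voices the expectation that every map from a braid group to an orientable mapping class group is trivial in stable homology.

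\medskip

Our first aim is to answer the question. Let $x_i\in H_{2^i-1}(B_n;\bF_2)$, for $2\le 2^i\le n$, be the usual generators. We prove in Theorem 4.1 that for each of the four embeddings $\alpha$
\begin{equation}
\alpha_*(x_i)\neq0\quad\Longleftrightarrow\quad g<3\cdot 2^{i-1}.
\end{equation}
The inequality says exactly that $2^i-1$ lies outside the stable range. So in these degrees the bound on the genus in [BT] cannot be lowered even by one. Moreover, $\phi_*$ is non-zero in reduced $\bF_2$-homology for \emph{every} genus.

Our second aim is to show that these classes are the only obstacle to a better range. By Theorem 4.2, for any field of characteristic other than $5$, the map $\phi_*$ vanishes in degrees $0<d\le g-2$ except on the classes (1.2). This determines $\phi_*$ in a range half as long again as the stable one. Finally, we disprove the expectation. By Theorem 5.2, for every $n\ge4$ some embedding of $B_n$ is non-trivial in stable homology.

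\medskip

In section 2 we compare $\phi$ with the homology operations of the mapping class groups. In section 3 we use the bundle of second order theta functions to detect unstable classes in the homology of $\Sp_{2g}(\bZ)$. The results on unstable homology are deduced in section 4. Section 5, which is independent of section 3, treats stable homology.

The idea of detecting unstable classes by a multiplicative map to an $\mathrm{Ext}$-algebra is due to Randal-Williams [RW]. Wang [W] used it to show that slope $2/3$ stability is optimal for $\mathrm{GL}_n(\bF_2)$, $\mathrm{GL}_n(\bZ)$ and $\mathrm{Aut}(F_n)$. Our class $v$ below is modelled on the secondary stability class of Galatius, Kupers and Randal-Williams [GKR2]. The classes of Lahtinen and Sprehn [LS] in $H^{2^i-1}(\mathrm{GL}_{2^i}(\bF_2);\bF_2)$ suggested that $x_i$ should survive when $n=2^i$. For computations with homology operations in low genus see [BBK].

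\section{The geometric embedding and homology operations}

In this section homology has coefficients in $\bF_p$.

\subsection{Generators and operations.}

The homology of an $E_2$-algebra has a product, a Browder bracket $[-,-]$, and operations $Q$ and $Q'$ [CLM, III]. Up to non-zero constants, $Qy$ and $Q'y$ are the images of $e_{p-1}\otimes y^{\otimes p}$ and $e_{p-2}\otimes y^{\otimes p}$ under the operad action, where $e_q$ generates $H_q(B_p;\bF_p\otimes\mathrm{sign})$. For odd $p$ they are defined on classes of odd degree. For $p=2$ we use only $Q$, which is defined on all classes.

By F.~Cohen's calculation, $\bigoplus_nH_*(B_n)$ is the free graded commutative algebra (polynomial if $p=2$) on $x_0\in H_0(B_1)$ and the following classes, where $i\geq 1$:
\begin{align*}
p=2:&\quad x_i=Qx_{i-1}\in H_{2^i-1}(B_{2^i});\\
p\text{ odd}:&\quad y_0\in H_1(B_2),\quad y_i=Qy_{i-1}\in H_{2p^i-1}(B_{2p^i}),\quad z_i=Q'y_{i-1}\in H_{2p^i-2}(B_{2p^i}).
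\end{align*}
Multiplication by $x_0$ adds a strand. We keep the name $x_i$ for its image in $H_*(B_n)$.

Boundary connected sum makes $\coprod_gB\Gamma_{g,1}$ an $E_2$-algebra [M]. Let $\sigma\in H_0(\Gamma_{1,1})$ be the class of a point, so that multiplication by $\sigma$ is stabilisation. Let $\tau\in H_1(\Gamma_{1,1})$ be the class of a non-separating Dehn twist. We shall use [ABE], [K]
\begin{equation}
H_1(\Gamma_{2,1};\bZ)=\bZ/10,\qquad H_2(\Gamma_{2,1};\bZ)=\bZ/2,\qquad H_1(\Gamma_{g,b};\bZ)=0\ \text{ for }g\ge3.
\end{equation}
Finally, let
$$\Phi:H_*(B_{2m})\longrightarrow H_*(\Gamma_{m,1})$$
be induced by $B_{2m}\subset B_{2m+1}\to\Gamma_{m,1}$. It sends $x_0^2$ to $\sigma$, and $x_1$ or $y_0$ to $\tau$.

\subsection{Comparing the operations.}

The map $\Phi$ is not induced by a map of $E_2$-algebras, but it commutes with the operations once three handles have been added.

\begin{lemma}
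Let $C$ be a disc with holes, and let $C'$ be the boundary connected sum of $C$ and $\Sigma_{3,1}$ at the outer boundary. Then the map $\Gamma(C)\to\Gamma(C')$ of mapping class groups is zero in reduced homology.
\end{lemma}

\begin{proof}
The group $\Gamma(C)$ is the product of a pure braid group and a free abelian group. By Cohen's description of the homology of ordered configuration spaces [CLM, III], its homology is spanned by the tori defined by the Dehn twists about families of disjoint simple closed curves. Given such a family, cut $C'$ along it, and let $C''$ be the piece containing the three handles. At least one curve $c$ of the family lies in the boundary of $C''$. The group $\Gamma(C'')$ contains the twist about $c$ and commutes with all the other twists. It is perfect by (2.1), so the class of the torus is a cross product with a vanishing factor.
\end{proof}

\begin{lemma}
We have $\Phi(yz)=\Phi(y)\Phi(z)$ and
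$$\sigma^3\Phi(Qy)=\sigma^3Q\Phi(y),\qquad \sigma^3\Phi(Q'y)=\sigma^3Q'\Phi(y).$$
\end{lemma}

\begin{proof}
The group $B_{2m}$ acts on a subsurface $S_m\cong\Sigma_{m-1,2}$ of $\Sigma_{m,1}$ whose complement is a pair of pants. Each of $\Phi(yz)$ and $\Phi(y)\Phi(z)$ comes from an embedding of $S_m\sqcup S_{m'}$ into $\Sigma_{m+m',1}$ whose complement is a disc with four holes. Two such embeddings differ by a diffeomorphism fixing the boundary. This proves the first formula.

Now let $y\in H_*(B_{2m})$. On both sides of the other formulae, $p$ copies of $S_m$ are embedded in $\Sigma_{pm,1}$, and the complement is a disc with $2p$ holes. After a diffeomorphism the two embeddings agree; call the complement $C$. Let $E$ be the group of mapping classes of $C$ that fix the outer boundary and permute the $p$ ordered pairs of inner boundary circles, respecting parametrisations. It is an extension
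$$1\longrightarrow\Gamma(C)\longrightarrow E\longrightarrow\fS_p\longrightarrow1,$$
and gluing defines a homomorphism $(B_{2m})^p\rtimes E\to\Gamma_{pm,1}$.

Put $M=\bF_p\otimes\mathrm{sign}$. The classes to be compared are the images of $e\otimes y^{\otimes p}$ and $e'\otimes y^{\otimes p}$. Here $e,e'\in H_q(E;M)$, with $q=p-1$ or $p-2$, are the images of $e_q$ under two homomorphisms $B_p\to E$. Both homomorphisms lift the standard map $B_p\to\fS_p$, so $e-e'$ maps to zero in $H_q(\fS_p;M)$.

We claim that $H_t(\Gamma(C))$ is a projective $\bF_p[\fS_p]$-module for $0<t<p-1$. It is the homology of the space of $2p$ ordered framed points in the plane. It therefore splits into summands indexed by a partition of the $2p$ points into $2p-a$ blocks together with a subset of $b$ points, where $a+b=t$, and $\fS_p$ permutes these summands. A $p$-cycle acts freely on the points. A subset that it preserves is empty or has $b\ge p$. A partition that it preserves is discrete, or has a block with at least $p$ elements, or has at least $p$ blocks that are not singletons. So $a=0$ or $a\ge p-1$. Hence for $0<t<p-1$ the Sylow subgroup permutes the summands freely, which proves the claim.

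By the spectral sequence of the extension, $e-e'$ now lies in the image of $H_q(\Gamma(C))$. As $q>0$, Lemma 2.1 shows that the image of $(e-e')\otimes y^{\otimes p}$ is annihilated by $\sigma^3$.
\end{proof}

\begin{lemma}
If $p\ne2,5$, then $\sigma^{p^i}\Phi(y_i)=0$ for $i\ge0$ and $\sigma^{p^i}\Phi(z_i)=0$ for $i\ge1$.
\end{lemma}

\begin{proof}
For $i=0$ we have $\sigma\tau=0$ by (2.1). Suppose that $xy=0$ for $x=\sigma^{p^i}$ and $y=\Phi(y_i)$. The brackets $[x,x]$ and $[x,y]$ vanish. For $i=0$ this is because they lie in $H_1(\Gamma_{2,1})=0$ and $H_2(\Gamma_{2,1})=0$. For $i>0$ it is because the bracket is a derivation and $x$ is a $p$-th power. Also $[y,y]=0$, since $y$ has odd degree. The Cartan formulae [CLM, III.1.3] therefore reduce to $Q(xy)=x^pQy$ and $Q'(xy)=x^pQ'y$. So $\sigma^{p^{i+1}}$ annihilates $Qy$ and $Q'y$. Since $p^{i+1}\ge3$, Lemma 2.2 completes the induction.
\end{proof}

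\section{Unstable classes for the symplectic groups}

In this section homology has coefficients in $\bF_2$. Put $X_g=B\Sp_{2g}(\bZ)$. Orthogonal sum makes $\coprod_gX_g$ an $E_\infty$-algebra. The action on the homology of the surface defines a map of $E_2$-algebras $\psi:\coprod_gB\Gamma_{g,1}\to\coprod_gX_g$. We keep the names $\sigma$ and $\tau$ for their images.

Recall that $H_1(X_3;\bZ)=0$, and that $H_1(X_2;\bZ)=\bZ/2$ is generated by $\sigma\tau$. The latter group is detected by the sign of the action on the six quadratic forms of Arf invariant one. Interchanging the two hyperbolic planes acts on these as three transpositions, so
\begin{equation}
Q\sigma=\sigma\tau,\qquad \sigma Q\sigma=0.
\end{equation}
The Cartan formula $Q(xy)=x^2Qy+(Qx)y^2$ now gives
\begin{equation}
\sigma Q(\sigma^my)=\sigma^{2m+1}Qy.
\end{equation}
Define classes $N_i\in H_{2^i-1}(X_{3\cdot2^{i-1}-1})$ by
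\begin{equation}
N_1=\sigma\tau,\qquad N_{i+1}=\sigma\,QN_i.
\end{equation}
We shall prove that none of them is zero.

\subsection{The theta bundle.}

Let $\Lambda$ be a unimodular symplectic lattice of rank $2g$. A point $I$ of its Siegel space is a complex structure on $V=\Lambda\otimes\mathbb R$ for which the symplectic form is the imaginary part of a positive hermitian form $h$. Let $W(\Lambda,I)$ be the space of second order theta functions, that is, of holomorphic functions $\vartheta$ on $V$ with
$$\vartheta(z+\ell)=e^{2\pi h(z,\ell)+\pi h(\ell,\ell)}\,\vartheta(z)\qquad\text{for all }\ell\in\Lambda.$$
These are the sections of a symmetric line bundle on $V/\Lambda$ which is rigidified at the origin. They form a space of dimension $2^g$, and they are all even [BL]. The spaces $W(\Lambda,I)$ form a vector bundle over the Siegel space, naturally in $\Lambda$. Multiplication of functions gives isomorphisms
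$$W(\Lambda,I)\otimes W(\Lambda',I')\cong W(\Lambda\oplus\Lambda',I\oplus I')$$
that are associative and symmetric.

Applied to families parametrised by simplices, $W$ is thus a symmetric monoidal functor of simplicial groupoids. Siegel spaces are contractible, so we obtain bundles $W_g$ over $X_g$ and a map of $E_\infty$-spaces $\coprod_gX_g\to(\coprod_rBU(r),\otimes)$. This gives a map of $E_\infty$-ring spectra to connective $K$-theory,
\begin{equation}
W:\bigvee\nolimits_g\Sigma^\infty_+X_g\longrightarrow ku,\qquad W(\sigma)=2.
\end{equation}

\begin{lemma}
There is no $a\in H^2(X_3;\Zt)$ with $2a=c_1(W_3)$ and $a|_{X_2}=c_1(W_2)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the first Chern class of the Hodge bundle. By [FC, Theorem I.5.1], the class $2c_1(W_g)+2^g\lambda$ vanishes rationally. As $H_1(X_3;\bZ)=0$, the group $H^2(X_3;\Zt)$ is torsion free. So $2a=c_1(W_3)$ forces $a=-2\lambda$.

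Restrict to the subgroup $\bZ/4\subset\Sp_2(\bZ)$ of automorphisms of the square elliptic curve. There $\lambda$ generates $H^2(\bZ/4;\Zt)=\bZ/4$, so $a$ restricts non-trivially. On the other hand $W_2$ restricts to $W_1\oplus W_1$. Since the theta functions are even, the action on $W_1$ factors through $\bZ/2$. Hence $c_1(W_2)=2c_1(W_1)=0$ on this subgroup.
\end{proof}

\subsection{The Adams filtration.}

We work with spectra that carry an extra grading $g\ge0$, and write $\pi_{g,d}$ for $\pi_d$ of the $g$-th piece. The spectra $\gX_g=\Sigma^\infty_+X_g$ form a graded $E_\infty$-ring $\gX$. Put $\gS=H\bF_2\wedge\gX$, so that $\pi_{g,d}\gS=H_d(X_g)$.

Following a construction of [GIKR], let
$$K^g=\mathrm{Tot}\,\big((ku\wedge H\bF_2^{\wedge(\bullet+1)})\langle g\rangle\big),$$
where $\langle g\rangle$ denotes the $(g-1)$-connected cover. The tower $\cdots\to K^1\to K^0=ku^\wedge_2$ is a complete filtered $E_\infty$-ring, because the Whitehead tower is lax symmetric monoidal. Its associated graded $\gA_g=K^g/K^{g+1}$ is a graded $E_\infty$-algebra over $\gA_0=H\bF_2$. The group $\pi_{g,d}\gA$ is the term $\mathrm{Ext}^{g-d,g}$ of the Adams spectral sequence for $ku$. Hence
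\begin{equation}
\pi_{*,*}\gA=\bF_2[\sigma,v],\qquad\sigma\in\pi_{1,0},\quad v\in\pi_{3,2},
\end{equation}
where $\sigma$ is the class of $2$ and $v$ is the class of the Bott element $\beta$. These groups lie in even degrees. So $\pi_*K^g$ is even, injects into $\pi_*K^0$, and is given by
\begin{equation}
\pi_{2j}K^g=2^{\max(g-3j,0)}\,\Zt\,\beta^j.
\end{equation}

\begin{lemma}
The map $W$ lifts to a map of graded $E_\infty$-rings $\gX\to K^*$. It thus induces a map of graded $E_\infty$-algebras $f:\gS\to\gA$ with $f(\sigma)=\sigma$.
\end{lemma}

\begin{proof}
The poset of non-zero proper unimodular sublattices of a unimodular symplectic lattice of rank $2g$ is $(g-3)$-connected [KL, Theorem 1.1]. Its nerve is the $E_1$-splitting complex of [GKR1, \S17.2]. So the integral $E_1$-homology of $\gX$ vanishes in bidegrees $(g,d)$ with $d<g-1$. By [GKR1, Theorem 14.4] the same holds for its $E_\infty$-homology. By [GKR1, Theorem 11.21], $\gX$ is then built from $E_\infty$-cells of bidegrees $(g,d)$ with $g\geq1$ and $d\ge g-1$.

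The obstruction to extending a lift over such a cell lies in $\pi_d(K^0/K^g)$. By (3.6) this group is zero unless $d=2j$ and $g>3j$. Together with $d\ge g-1$ this forces $(g,d)=(1,0)$. There the obstruction vanishes, since $\pi_0\gX_1$ is generated by $\sigma$ and $W(\sigma)=2\in\pi_0K^1$.
\end{proof}

We write $\gS/\sigma$ for the cofibre of multiplication by $\sigma$, and similarly for other modules.

\begin{lemma}
The map $\pi_{3,2}(\gS/\sigma)\to\pi_{3,2}(\gA/\sigma)=\bF_2v$ is surjective.
\end{lemma}

\begin{proof}
Let $D$ be the cofibre of $\sigma:\gX_2\to\gX_3$. It is $1$-connected, because $H_1(X_3;\bZ)=0$. Lemma 3.2 gives a map from $D$ to the cofibre $K^3/\sigma K^2$. By (3.6), $\pi_2(K^3/\sigma K^2)=\bZ/2$ is generated by $\beta$. This group maps isomorphically both to $\pi_{3,2}(\gA/\sigma)$ and to $\pi_2(K^0/2)$. It therefore suffices to show that $\pi_2D\to\pi_2(K^0/2)$ is not zero.

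Suppose it is zero, and let $P$ be the Postnikov section of $K^0$ in degrees $\le2$. The commutative square formed by $\sigma:\gX_2\to\gX_3$, by $2:P\to P$, and by $W_2$ and $W_3$ induces a map $D\to P/2$ of cofibres. As $D$ is $1$-connected and this map is zero on $\pi_2$, it is null. So the square has a diagonal filler $\gX_3\to P$. This is a class that restricts to $W_2$ and whose double is $W_3$. Its first Chern class contradicts Lemma 3.1.
\end{proof}

\subsection{The stable homology.}

\begin{lemma}
The map $f_*:\pi_{g,d}\gS\to\pi_{g,d}\gA$ is zero for $d>0$.
\end{lemma}

\begin{proof}
Multiplication by $\sigma$ is injective on $\pi_{*,*}\gA$, so we may invert $\sigma$. Then $f_*$ becomes a ring homomorphism out of $H_*(Y)[\sigma^{\pm1}]$, where $Y=B\Sp_\infty(\bZ)^+$. By (3.5) it annihilates all classes of odd degree, and all classes of positive degree that come from $X_1$. We show that such classes generate the ring $H_*(Y)$.

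Complete all spaces at $2$, and let $F$ be the homotopy fibre of the infinite loop map $Y\to B\Sp_\infty(\mathbb R)\simeq BU$. We use three known results.
\begin{itemize}
\item The map $Y\to B\Sp_\infty(\bZ[\frac12])^+$ is a $2$-adic equivalence. This was conjectured by Berrick and Karoubi and is proved in [C+], using [HS].
\item The space $B\Sp_\infty(\bZ[\frac12])^+$ is $2$-adically the homotopy pullback of $BU\to B\Sp\leftarrow B\Sp_\infty(\bF_3)^+$, where $\Sp$ is the infinite compact symplectic group [BK, Theorem A].
\item The space $B\Sp_\infty(\bF_3)^+$ is the homotopy fibre of the self-map $\Psi^3-1$ of $B\Sp$, where $\Psi^3$ is the Adams operation [F].
\end{itemize}
Together they give $F\simeq\Sp$. So $H^*(F)$ is an exterior algebra on generators of odd degree. It has no non-zero squares in positive degree, so for any Hopf algebra structure its primitives inject into its indecomposables [MM, Proposition 4.21]. Dually, the ring $H_*(F)$ is generated in odd degrees.

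The ring $H_*(BU)$ is generated by the groups $H_{2k}(BU(1))$. These lift to $H_*(Y)$ through the subgroup $\bZ/4\subset\Sp_2(\bZ)\cap U(1)$. Hence the multiplicative Serre spectral sequence with $E^2=H_*(BU)\otimes H_*(F)$ is generated by permanent cycles. It follows that $H_*(Y)$ is generated by the image of $H_*(F)$ and by these lifts.
\end{proof}

\subsection{The classes $N_i$.}

\begin{theorem}
For every $i\ge1$ we have $N_i\ne0$ and $\sigma N_i=0$.
\end{theorem}

\begin{proof}
Represent $f$ by a surjection of graded chain complexes over $\bF_2$ that are algebras over an $E_\infty$-operad, and let $\gJ$ be its kernel. Write $\partial:\pi_{g,d+1}\gA\to\pi_{g,d}\gJ$ for the connecting homomorphism. By Lemma 3.4,
\begin{equation}
\partial(v^j)\ne0\qquad\text{for all }j\ge1.
\end{equation}

The groups $\pi_{*,*}\gJ$ form a module over $\pi_{*,*}\gS$ and carry the operation $Q$. The Cartan formula holds for this module structure, since $\pi_{*,*}\gJ$ is a direct summand in the homology of the $E_\infty$-algebra $\gS\times_\gA\gS$. We also have the transgression formula
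\begin{equation}
Q(\partial w)=\partial(w^2).
\end{equation}
Indeed, let $b$ be a chain such that $f(b)$ represents $w$, and put $a=db\in\gJ$. Then $b^2+b\cup_1a$ maps to $f(b)^2$, and its boundary is $a\cup_1a$, which represents $Q[a]$.

By (3.5), the map $\pi_{g,1}\gJ\to\pi_{g,1}\gS$ is an isomorphism for $g\le2$. Let $\tilde\tau$ be the lift of $\tau$. Define lifts of the classes $N_i$ by $\tilde N_1=\sigma\tilde\tau$ and $\tilde N_{i+1}=\sigma Q\tilde N_i$. We claim that
\begin{equation}
\sigma\tilde N_i=\partial\big(v^{2^{i-1}}\big).
\end{equation}
By Lemma 3.3, the class $\partial v$ maps to zero in $\pi_{3,1}(\gJ/\sigma)$. So $\partial v=\sigma c$ for some $c\in\pi_{2,1}\gJ=\bF_2\tilde N_1$, and $c\neq0$ by (3.7). This is the case $i=1$. For the induction step, note that $\tilde N_i$ is divisible by $\sigma$, so that $(Q\sigma)\tilde N_i^2=0$ by (3.1). Hence
$$\sigma\tilde N_{i+1}=\sigma^2Q\tilde N_i=Q(\sigma\tilde N_i)=\partial\big(v^{2^i}\big)$$
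by (3.8). This proves (3.9).

Put $j=2^{i-1}$. Formula (3.9) shows that $\sigma N_i=0$. Together with (3.7) it shows that $\tilde N_i\ne0$ in $\pi_{3j-1,2j-1}\gJ$. This group injects into $\pi_{3j-1,2j-1}\gS$, because $\pi_{3j-1,2j}\gA=0$ by (3.5). Therefore $N_i\ne0$.
\end{proof}

\noindent{\bf Remark.} In particular, the slope $2/3$ in the stability theorem of Sierra and Wahl [SW] is optimal for the groups $\Sp_{2g}(\bZ)$ with coefficients in $\bF_2$.

\section{The maps in unstable homology}

We recall the two doubling constructions of [BT]. In the mirror construction $R\circ\gamma$, the group $B_n$ acts on a disc with $n$ parametrised holes, and this action is extended by reflection to the double along the holes. For $L\circ\varphi$ one fills the holes with M\"obius bands and passes to the orientation cover. This cover consists of two mirror copies of the disc with holes, joined by $n$ annuli which the braids permute. So the two embeddings are conjugate.

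\begin{theorem}
Let $\alpha$ be one of the embeddings $\phi$, $\varphi^+$, $R\circ\gamma$, $L\circ\varphi$ of $B_n$, and let $g$ be the genus of its target. For $2\le2^i\le n$, the class $\alpha_*(x_i)$ is non-zero if and only if $g<3\cdot2^{i-1}$. In particular, $\phi_*$ is non-zero in reduced $\bF_2$-homology for every $n\ge2$.
\end{theorem}

\begin{proof}
If $g\ge3\cdot2^{i-1}$, then $2^i-1$ is in the stable range, and $\alpha_*(x_i)=0$ by [BT, Theorem 5.1 and (6.5)]. Assume from now on that $g\le3\cdot2^{i-1}-1$.

\smallskip
\emph{The geometric embedding.} Put $Y_i=\psi_*\Phi(x_i)\in H_*(X_{2^{i-1}})$, so that $Y_1=\tau$. By Lemma 2.2 and (3.2),
$$\sigma^{2^{i+1}-1}Y_{i+1}=\sigma^{2^{i+1}-1}QY_i=\sigma Q(\sigma^{2^i-1}Y_i).$$
Hence $\sigma^{2^i-1}Y_i=N_i$ for all $i$. By Theorem 3.5, $\sigma^aY_i\ne0$ for $a\le2^i-1$.

If $2^i\le2g$, then $x_i$ comes from $B_{2g}$. Cap off one boundary circle if $n$ is even, and apply $\psi$. This sends $\phi_*(x_i)$ to $\sigma^{g-2^{i-1}}Y_i\ne0$. The only other case is $n=2g+2=2^i$. There, gluing on a pair of pants and applying $\psi$ sends $\phi_*(x_i)$ to $Y_i\ne0$.

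\smallskip
\emph{The operadic embedding.} Here $g=n$, and $\psi\circ\varphi^+$ permutes $n$ hyperbolic planes. So it sends $x_i$ to $\sigma^{n-2^i}Q^i\sigma$, where $Q^i$ is the $i$-fold iterate of $Q$. By (3.1) and (3.2) we have $\sigma^{2^{i-1}-1}Q^i\sigma=N_i$. As $n-2^i\le2^{i-1}-1$, the image of $x_i$ is not zero.

\smallskip
\emph{The doubling constructions.} Here $g=n-1$. Join the two boundary circles by a pair of pants to obtain $\Sigma_{n,1}$. Its first homology has a basis consisting of the circles $a_k$ around the holes, and the curves $b_k$ obtained by doubling an arc from the outer boundary to the $k$-th hole and closing it up in the pair of pants. A braid permutes the arcs up to linear combinations of the $a_k$, and these combinations cancel against their mirror images. So it permutes both the $a_k$ and the $b_k$. The numbers $\langle b_k,b_l\rangle$ are then both symmetric and antisymmetric, hence zero. Thus we get the same representation in $\Sp_{2n}(\bZ)$ as for $\varphi^+$. This settles the case $n<3\cdot2^{i-1}$.

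If $n=3\cdot2^{i-1}$, then $x_i$ comes from $B_{n-1}$, which acts on a subsurface $\Sigma_{n-2,2}\subset\Sigma_{n-1,2}$. Cap off both boundary circles of $\Sigma_{n-1,2}$. The complement of the subsurface becomes an annulus, so $B_{n-1}$ acts on homology by permuting $n-1$ hyperbolic planes. Hence $x_i$ maps to $N_i\neq0$.

\smallskip
For the last assertion choose $i$ with $2^i\le n<2^{i+1}$. Then $g<2^i$ for the embedding $\phi$.
\end{proof}

For $\varphi^+$ this decides the cases left open at the prime $2$ in [BT, Example 6.4]. For $\phi$ we can treat all other classes as well, in a range.

\begin{theorem}
Let $\bF$ be a field of characteristic other than $5$, let $n=2g+b$ with $b\in\{1,2\}$, and let $0<d\le g-2$. Then
$$\phi_*:H_d(B_n;\bF)\longrightarrow H_d(\Gamma_{g,b};\bF)$$
is zero, unless $\bF$ has characteristic $2$ and $d=2^i-1$ with $g<3\cdot2^{i-1}$. In that case its image is one-dimensional and spanned by $\phi_*(x_i)$.
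\end{theorem}

\begin{proof}
In characteristic zero the homology of $B_n$ lies in degrees $0$ and $1$, and the statement follows from (2.1). So we may take $\bF=\bF_p$.

Every generator other than $x_0$ lies in some $H_e(B_{2m})$ with $e\ge m$. Hence every monomial in $H_d(B_n)$ is divisible by $x_0^b$ and comes from $B_{2g}$. On $B_{2g}$ the map $\phi_*$ factors through $\Phi$. Consider therefore a monomial
$$u=x_0^{2a}u_1\cdots u_r\in H_d(B_{2g}),\qquad u_l\in H_{d_l}(B_{2m_l}),$$
with $r\geq1$ generators $u_l$ of positive degree, ordered so that $m_1$ is the smallest of the $m_l$. By Lemma 2.2,
$$\Phi(u)=\sigma^a\Phi(u_1)\cdots\Phi(u_r),\qquad\text{and}\qquad d-g=\sum\nolimits_l(d_l-m_l)-a.$$
Suppose that $\Phi(u)\ne0$.

If $p\ne2,5$, then $a\le m_1-1$ by Lemma 2.3. As $d_1\ge2m_1-2$ and $d_l\ge m_l$ for all $l$, we get $d-g\ge-1$. This contradicts the hypothesis.

If $p=2$, then $d_l=2m_l-1$. The vanishing part of Theorem 4.1 gives $\sigma^{2m_1}\Phi(u_1)=0$, so $a\le2m_1-1$. For $r\ge2$ we again get
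$$d-g\ge2(m_1-1)-(2m_1-1)=-1.$$
So $r=1$ and $u=x_i$, and Theorem 4.1 completes the proof.
\end{proof}

\section{Embeddings that are non-trivial in stable homology}

In this section (co)homology has coefficients in $\bF_2$. We use the transfer to detect stable classes coming from finite group actions, as is done for cyclic groups in [GMT].

For a finite covering $X\to B$, consider the covering of $B$ by unordered pairs of distinct points in a fibre. Let $u$ be the class in $H^1$ of its total space that classifies the double cover by ordered pairs, and put
$$\epsilon(X)=\mathrm{tr}(u^3)\in H^3(B).$$
This is additive under disjoint union, because $u$ vanishes on the pairs with one point in each summand. By the Barratt--Priddy--Quillen theorem, $\epsilon$ extends to a natural homomorphism from stable cohomotopy $\pi^0_s(B)$ to $H^3(B)$. If $X\to B'$ has even degree and $B'\to B$ is a finite covering, then
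\begin{equation}
\epsilon(X\to B)=\mathrm{tr}\,\epsilon(X\to B').
\end{equation}
Indeed, the pairs lying over distinct points of $B'$ form a covering of even degree of the space of pairs in $B'$, and on it $u$ is pulled back from that space. So they contribute nothing.

For a smooth bundle $E\to B$ of compact manifolds, let $\epsilon(E)$ be the value of $\epsilon$ on the class in $\pi^0_s(B)$ given by the Becker--Gottlieb transfer. The transfer is additive under fibrewise gluing [LMS, IV.2]. In particular, if $G$ is finite and $E$ is associated with a finite $G$-CW complex, then $\epsilon(E)$ is the sum of the classes of the coverings formed by the cells. We also obtain classes $\epsilon\in H^3(\Gamma_{g,1})$ that are compatible with stabilisation and additive under boundary connected sum.

Let $C_n\simeq BB_n$ be the space of $n$-element subsets $z$ of the open unit disc. Let $\fS_4\subset SO(3)$ act on $S^2$ as the rotation group of the cube. For $n\ge4$ define a bundle $Z\to C_n$ of disconnected surfaces by
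$$Z_z=\coprod_{T\subset z,\ |T|=4}\mathrm{Ord}(T)\times_{\fS_4}S^2,$$
where $\mathrm{Ord}(T)$ is the set of orderings of $T$.

\begin{lemma}
The class $\epsilon(Z)$ is non-zero on $x_2\in H_3(B_n)$.
\end{lemma}

\begin{proof}
For $S^2$-bundles with structure group $SO(3)$, $\epsilon$ is a class in $H^3(BSO(3))=\{0,w_3\}$. Restrict to the diagonal subgroup $V\cong(\bZ/2)^2$, and give $S^2$ the cell structure of the octahedron. The edges and faces are permuted freely. A free orbit contributes zero, because transfers from proper subgroups of $V$ vanish. The three orbits of vertices contribute $u_1^3+u_2^3+(u_1+u_2)^3\ne0$, where $u_1,u_2$ is a basis of $H^1(V)$. So $\epsilon=w_3=Sq^1w_2$.

Let $n=4$. Since $H_2(B_4;\bZ)=\bZ/2$, the Bockstein of $x_2$ is $x_1^2$. This is the torus spanned by the first and third standard generators of $B_4$. They act on $S^2$ as half turns about perpendicular axes, and the lifts of these half turns to $S^3$ anticommute. Hence $\langle w_3,x_2\rangle=\langle w_2,x_1^2\rangle\ne0$.

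For general $n$, restrict $Z$ to $C_4$ by keeping $n-4$ points stationary. It splits according to the set of stationary points in $T$. One part is the bundle just considered. Each other part is a sphere bundle over the covering of $C_4$ in which $k\le3$ points are distinguished, and is pulled back from $C_k$. Now $H^3(C_k)=0$, and all $\fS_4$-orbits of cells in the barycentric subdivision of the cube have even size. So these parts contribute zero by (5.1).
\end{proof}

\begin{theorem}
For every $n\ge4$ and all sufficiently large $g$ there is an embedding $\alpha:B_n\to\Gamma_{g,1}$ such that $\alpha_*(x_2)$ is non-zero in $H_3(\Gamma_\infty;\bF_2)$.
\end{theorem}

\begin{proof}
For $z\in C_n$ consider the compact Riemann surface that completes the curve
$$\{(t,(w_c)_{c\in z})\ :\ w_c^5=t-c\text{ for all }c\in z\}.$$
It is connected, since the functions $t-c$ are multiplicatively independent modulo fifth powers. These surfaces form a smooth bundle over $C_n$. Over a small disc around $t=2$, the principal branches of the fifth roots label the sheets by the functions $z\to\bZ/5$. Remove the interior of the disc labelled by the zero function. The result is a bundle $E\to C_n$ of connected surfaces with one trivialised boundary circle.

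Consider the functions that take each of the values $1,2,3,4$ exactly once and are otherwise zero. They form the covering $O\to C_n$ of ordered quadruples in $z$. So $E$ contains a family of parametrised discs indexed by $O$. The bundle $Z$ contains such a family too: take a disc in $S^2$ whose $24$ translates are disjoint. Let $E'$ be the fibrewise connected sum of $E$ and $Z$ along these two families. It is again a bundle of connected surfaces with one trivialised boundary circle, and
$$\epsilon(E')=\epsilon(E)+\epsilon(Z)-2\epsilon(O)=\epsilon(E)+\epsilon(Z).$$
By Lemma 5.1, one of $\epsilon(E)$ and $\epsilon(E')$ is non-zero on $x_2$.

Let $\alpha$ be the boundary connected sum of the monodromy of that bundle, the embedding $\varphi^+$, and any number of trivial handles. It is injective because $\varphi^+$ is. The summand $\varphi^+$ is trivial in stable homology [BT, Theorem 5.1], so it does not change $\epsilon$. Hence $\langle\epsilon,\alpha_*(x_2)\rangle\ne0$ in every sufficiently large genus.
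\end{proof}

\noindent{\bf Remark.} The condition $n\ge4$ is necessary. For $n\le3$ the reduced homology of $B_n$ lies in degree one, and $H_1(\Gamma_\infty;\bZ)=0$.

\medskip

Some questions at odd primes are not settled here. We have not determined $\phi_*$ beyond the stable range in characteristic $5$, where $\sigma\tau\ne0$ in genus two but dies in the symplectic group. For the other odd primes we have no result in degrees above $g-2$. Nor do we know whether a map from a braid group can be non-trivial in stable homology at an odd prime.

\end{document}
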